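\documentclass[a4paper,UKenglish,cleveref,autoref,numberwithinsect]{lipics-v2021}

\nolinenumbers
\hideLIPIcs

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\uNC}{\mathsf{uNC}}
\newcommand{\uTC}{\mathsf{uTC}}
\newcommand{\ALOGTIME}{\mathsf{ALOGTIME}}
\newcommand{\DLOGTIME}{\mathsf{DLOGTIME}}
\newcommand{\hs}{\mathsf{st}}
\newcommand{\dw}{\mathsf{dw}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\suf}{\mathsf{suf}}
\newcommand{\StNterm}{\mathsf{St}^{\ge}_{\mathsf{term}}}

\title{Computing Strahler numbers without tree balancing}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Circuit complexity}
\keywords{Strahler number, alternating logarithmic time, local minima}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given for the theorem of Ganardi and Lohrey that deciding
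whether a binary tree, written as a term, has Strahler number at least a given
$k$ is complete for uniform $\NC^1$. The proof needs neither tree balancing nor
Buss's theorem on Boolean formulas. It starts from the known fact that the
Strahler number counts how often one can pass from a sequence of depths to its
local minima, and it evaluates this process by halving the sequence. The same
argument applies to unranked trees, which confirms a conjecture of Ganardi and
Lohrey.
\end{abstract}

\section{Introduction}

\subparagraph{Strahler numbers.}
Assign the value $0$ to every leaf of a binary tree $t$, and the value
\begin{equation} \label{eq-s}
s(p,q) = \max\{p,\ q,\ \min\{p,q\}+1\}
\end{equation}
to every inner node whose children have the values $p$ and $q$. The value of
the root is the \emph{Strahler number} $\hs(t)$. It goes back to the work of
Horton \cite{Ho45} and Strahler \cite{Stra52} on river networks, and it also
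measures how many registers an arithmetic expression requires \cite{Ers58}.
Many further uses are described in the survey \cite{EsparzaLS14}.

Ganardi and Lohrey \cite{GanardiL26} proved that the question
``$\hs(t) \ge k$?'' is complete for uniform $\NC^1$ when $t$ is given as a
term. Theirs is the only proof that we know of. For the upper bound, they apply
their $\TC^0$ balancing theorem \cite{GanardiL19} to obtain a tree
straight-line program of logarithmic depth. They then determine the functions
that contexts compute over $s$ and the way these functions compose, translate
the program into a Boolean circuit, unfold the circuit, and evaluate the result
by Buss's theorem \cite{Bus87}. Their lower bound relies on balancing and on
\cite{Bus87} as well.

\subparagraph{Contributions.}
We prove the same theorem without any of these tools. From complexity theory we
use only that uniform $\NC^1$ is alternating logarithmic time, and the basic
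closure properties listed in Section~\ref{sec-CC}.

The upper bound has three steps. First, by counting symbols we turn the term
into a word $w$ over $\mathbb{N}$, and after that the tree plays no role. If
$\mu$ maps a word to the subsequence of its local minima, then $\hs(t)$ is the
least $j$ for which $\mu^j(w)$ is empty. Second, for all words $u,v$ and all $j$,
\[
\mu^j(uv) = \mu^j(u)\, z\, \mu^j(v) \qquad \text{for some word $z$ with } |z| \le 2 .
\]
The word $z$ is passed from $j$ to $j+1$ like the carry in an addition. By
halving $w$ repeatedly we therefore get three recurrences of logarithmic depth
for words of length at most two. Third, an alternating machine follows these
recurrences. It never guesses a letter, only the relative order of at most
twelve letters.

For the lower bound we simulate an alternating machine directly, with $s(p,q)$
as conjunction and $s(p,s(q,q))$ as disjunction. The complete proof is in
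Section~\ref{sec-main}. In Section~\ref{sec-unranked}, which is not needed for
the main theorem, we check that the proof also covers unranked trees. This
extension was conjectured in \cite{GanardiL26}.

\subparagraph{Broader context: pruning and local minima.}
Several of the ideas below come from earlier work. Zaliapin and Kovchegov
\cite[Proposition~4]{ZK12} observed that passing to the local minima of a time
series corresponds to pruning its level set tree, and the Strahler number
counts prunings. Lemma~\ref{lemma-minima} is a version of their observation for
terms. That a concatenation disturbs each level of a locally defined hierarchy
in only a bounded number of places is the principle of locally consistent
parsing, as used by Mehlhorn, Sundar and Uhrig \cite{MSU97} for dynamic
strings. From \cite{GanardiL26} we take two ideas: to compute comparisons
between pairs of quantities instead of the quantities themselves, and to encode
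truth values by two consecutive Strahler numbers. We prove everything that we
need from these sources. What is new here is the use of the first two ideas as
a replacement for tree balancing.

\section{Preliminaries}

\subsection{Words and trees} \label{sec-words}

\subparagraph{Terms.}
A binary tree is identified with its \emph{term} in prefix notation, which is
either $a$ (a leaf) or $b\,t_1t_2$ for terms $t_1,t_2$. Thus $\hs(a)=0$ and
$\hs(b\,t_1t_2) = s(\hs(t_1),\hs(t_2))$. A word over $\{a,b\}$ is a term if and
only if it has more $a$'s than $b$'s and none of its proper prefixes does.

\subparagraph{Local minima.}
Let $w \in \mathbb{N}^*$. We write $\pre(w)$ and $\suf(w)$ for the prefix and
the suffix of $w$ of length $\min\{2,|w|\}$, and $w^{\uparrow}$ for $w$ with
every letter increased by one. A \emph{window} of $w$ consists of three
consecutive positions. If their letters $x,y,z$ satisfy
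\[
x > y \le z,
\]
then the middle position is a \emph{local minimum}. Let $\mu(w)$ be the word
formed by the letters at the local minima, from left to right. The first and
the last position are never local minima, and no two local minima are adjacent.
Hence $\mu(\varepsilon)=\varepsilon$ for the empty word $\varepsilon$, and
\begin{equation} \label{eq-half}
|\mu(w)| < |w|/2 \qquad \text{for } w \ne \varepsilon .
\end{equation}

\subparagraph{Types.}
The \emph{type} of a tuple of words over $\mathbb{N}$ is obtained by replacing
every letter by its rank among the distinct letters of the tuple. For example,
$(7\,4,\ \varepsilon,\ 4\,9)$ has the type $(2\,1,\ \varepsilon,\ 1\,3)$. The
type records exactly the lengths of the words and the outcome of comparing the
letters at any two positions. In particular, the type of $(u_1,\ldots,u_r)$ is
determined by the types of the pairs $(u_p,u_q)$ with $p \le q$.

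\subsection{Computational complexity} \label{sec-CC}

As in \cite{GanardiL26}, $\uTC^0$ and $\uNC^1$ are the $\DLOGTIME$-uniform
versions of $\TC^0$ and $\NC^1$, the latter with respect to the extended
connection language. Reductions are $\uTC^0$-computable many-one reductions. We
use the following standard facts \cite{BIS90,Ruz81,Vollmer99}.
\begin{itemize}
\item $\uNC^1$ equals $\ALOGTIME$, the class of languages accepted in time
$\mathcal{O}(\log n)$ by alternating multitape Turing machines with random
access to the input. It is closed under reductions.
\item $\uTC^0$ contains $\DLOGTIME$, and $\uTC^0$-computable functions are
closed under composition. In $\uTC^0$ one can add, subtract and compare
numbers, and count the elements of a polynomial range that have a given
$\uTC^0$ property.
\end{itemize}

\section{Complexity of computing the Strahler number} \label{sec-main}

Following \cite{GanardiL26}, we write $\StNterm$ for this decision problem:
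\begin{itemize}
\item Input: a term $t$ and $k \in \mathbb{N}$ (in unary or in binary).
\item Question: Does $\hs(t) \ge k$ hold?
\end{itemize}

\begin{theorem}[Ganardi and Lohrey \cite{GanardiL26}] \label{thm-main}
The problem $\StNterm$ is complete for $\uNC^1$.
\end{theorem}

We prepare the upper bound with three lemmas on words. The \emph{depth word}
$\dw(t) \in \mathbb{N}^*$ of a term $t$ is defined by
\[
\dw(a) = \varepsilon, \qquad \dw(b\,t_1t_2) = \dw(t_1)^{\uparrow}\ 0\ \dw(t_2).
\]
If $t$ has $n$ leaves, and hence $n-1$ inner nodes, then by induction $\dw(t)$
has length $n-1$ and its $i$-th letter is
\begin{equation} \label{eq-count}
(\text{the number of $b$'s before the $i$-th $a$ in $t$}) - i .
\end{equation}

\begin{example}
The term $t = bbbbaabaaabbaabaa$ has Strahler number $3$, and three
applications of $\mu$ erase its depth word (local minima are underlined):
\[
3\,\underline{2}\,2\,1\,\underline{0}\,1\,\underline{0}\,0
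\ \mapsto\ 2\,\underline{0}\,0 \ \mapsto\ 0 \ \mapsto\ \varepsilon .
\]
\end{example}

\begin{lemma} \label{lemma-minima}
For every term $t$ and $j \ge 0$ we have $\mu^j(\dw(t)) = \varepsilon$ if and
only if $j \ge \hs(t)$.
\end{lemma}

\begin{proof}
Consider a word $u\,0\,v$ over $\mathbb{N}$ in which all letters of $u$ are
positive. A neighbour of the displayed $0$ is not a local minimum, and the $0$
itself is one exactly if it has two neighbours. Therefore
\begin{equation} \label{eq-root}
\mu(u\,0\,v) =
\begin{cases}
\mu(u)\,0\,\mu(v) & \text{if $u \neq \varepsilon$ and $v \neq \varepsilon$,} \\
\mu(u)\,\mu(v) & \text{otherwise.}
\end{cases}
\end{equation}
We use induction on $t$; the case $t=a$ is clear. For $t = b\,t_1t_2$ let
$u = \dw(t_1)^{\uparrow}$, $v = \dw(t_2)$, $p = \hs(t_1)$ and $q = \hs(t_2)$.
By induction, and since $\mu$ commutes with $\uparrow$, the word $\mu^j(u)$ is
empty exactly for $j \ge p$, and $\mu^j(v)$ is empty exactly for $j \ge q$. So
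\eqref{eq-root} shows that $\mu^j(u\,0\,v)$ equals $\mu^j(u)\,0\,\mu^j(v)$ for
$j \le \min\{p,q\}$. For larger $j$ it equals $\mu^j(u)\,\mu^j(v)$, where at
least one factor is empty. Hence $\mu^j(u\,0\,v)$ is empty if and only if
$j > \min\{p,q\}$, $j \ge p$ and $j \ge q$. By \eqref{eq-s} this means
$j \ge \hs(t)$.
\end{proof}

The next lemma allows us to cut a word at any place, regardless of the tree it
came from.

\begin{lemma} \label{lemma-cut}
For all $u,z,v \in \mathbb{N}^*$ we have
$\mu(uzv) = \mu(u)\ \mu\big(\suf(u)\,z\,\pre(v)\big)\ \mu(v)$.
\end{lemma}

\begin{proof}
A window of $uzv$ lies in the factor $\suf(u)\,z\,\pre(v)$ if and only if it
has at most two positions in $u$ and at most two in $v$. The windows before
these are the windows of $u$, and the windows after them are those of $v$.
\end{proof}

Now fix a word $w \in \mathbb{N}^*$ of length $2^h-1$ and halve it repeatedly.
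That is, put $w_\varepsilon = w$, and for every bit string $\alpha$ with
$|\alpha|<h$ write
\[
w_\alpha = w_{\alpha0}\ c_\alpha\ w_{\alpha1}
\qquad \text{with } c_\alpha \in \mathbb{N} \text{ and } |w_{\alpha0}| = |w_{\alpha1}| .
\]
The position of $c_\alpha$ in $w$ has the binary notation
$\alpha\,1\,0^{h-|\alpha|-1}$. For $|\alpha| \le h$ and $j \ge 0$ let
\[
P_{\alpha,j} = \pre(\mu^j(w_\alpha)) \qquad \text{and} \qquad
S_{\alpha,j} = \suf(\mu^j(w_\alpha)).
\]
These words are empty if $|\alpha| = h$. For $|\alpha|<h$ define the
\emph{carries} by $Z_{\alpha,0} = c_\alpha$ and
\begin{equation} \label{eq-Z}
Z_{\alpha,j+1} = \mu(S_{\alpha0,j}\ Z_{\alpha,j}\ P_{\alpha1,j}).
\end{equation}

\begin{lemma} \label{lemma-rec}
For $|\alpha|<h$ and $j \ge 0$ we have $|Z_{\alpha,j}| \le 2$ and
\begin{align}
P_{\alpha,j} &= \pre(P_{\alpha0,j}\ Z_{\alpha,j}\ P_{\alpha1,j}), \label{eq-P} \\
S_{\alpha,j} &= \suf(S_{\alpha0,j}\ Z_{\alpha,j}\ S_{\alpha1,j}). \label{eq-S}
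\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq-half}, $\mu$ maps words of length at most six to words of length
at most two. So $|Z_{\alpha,j}| \le 2$ by induction on $j$. Moreover,
\[
\mu^j(w_\alpha) = \mu^j(w_{\alpha0})\ Z_{\alpha,j}\ \mu^j(w_{\alpha1}).
\]
This holds by definition for $j=0$, and Lemma~\ref{lemma-cut} gives the step
from $j$ to $j+1$. Now apply $\pre$ and $\suf$ to both sides, using
$\pre(uzv) = \pre(\pre(u)\,z\,\pre(v))$ and the same identity for $\suf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Upper bound.} By counting, we check in $\uTC^0$ that the input $t$ is a
term. The cases $t=a$ and $k=0$ are trivial. For $t \ne a$ we have
$\hs(b\,a\,t) = \hs(t)$, so we may prepend copies of $ba$ until the number of
leaves is a power of two, say $2^h$. Then $w = \dw(t)$ has length $2^h-1$, and
by Lemma~\ref{lemma-minima},
\[
\hs(t) \ge k \quad \Longleftrightarrow \quad P_{\varepsilon,k-1} \ne \varepsilon .
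\]
By \eqref{eq-half} this fails for $k>h$, so let $1 \le k \le h$. Using
\eqref{eq-count}, we compute in $\uTC^0$ the $2^h \times 2^h$ bit table whose
entry $(p,q)$ tells whether the $p$-th letter of $w$ is at most the $q$-th (row
and column $0$ are unused). It remains to give an alternating machine that
receives $h$ and $k$ in unary together with this table, and decides
$P_{\varepsilon,k-1} \ne \varepsilon$ in time $\mathcal{O}(h)$.

We regard the $P_{\alpha,j}$, $S_{\alpha,j}$ and $Z_{\alpha,j}$ with $j<k$ as
\emph{variables}, whose values are words of length at most two. The variables
$Z_{\alpha,0}$, and the variables $P_{\alpha,j}$, $S_{\alpha,j}$ with
$|\alpha|=h$, are \emph{initial}. Every other variable has three
\emph{children}, namely those on the right-hand side of its equation
\eqref{eq-Z}, \eqref{eq-P} or \eqref{eq-S}. An initial variable $X$ gets the
equation $X=X$ and is its own only child. A step from a non-initial variable to
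a child extends $\alpha$, or decreases $j$, or leads from $P_{\alpha,j}$ or
$S_{\alpha,j}$ to $Z_{\alpha,j}$. Along a sequence of such steps, the last case
occurs at most once for each $\alpha$. So after at most $3h$ steps an initial
variable is reached.

The machine stores two variables $X,Y$ and a type $\theta$, and it has to
verify that the values of $(X,Y)$ have the type $\theta$. It starts with
$X=Y=P_{\varepsilon,k-1}$ and guesses for $\theta$ the type of a pair of words
of length one or two. If $X$ and $Y$ are both initial, then each value is
$\varepsilon$ or a letter $c_\alpha$, and $\theta$ is checked with at most two
lookups in the table. Otherwise the machine performs the following
\emph{round}, where $L$ lists the children of $X$ and then the children of $Y$.
\begin{enumerate}[(i)]
\item Guess existentially a type $\theta'$ for $L$. This is a tuple of at most
six words of length at most two over $\{1,\ldots,12\}$.
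\item Substitute the entries of $\theta'$ into the right-hand sides of the
equations for $X$ and $Y$. Reject unless the resulting pair of words has the
type $\theta$.
\item Choose universally two indices $p \le q$ of $L$. Continue with the $p$-th
and $q$-th variable of $L$, and with the type of the pair formed by the $p$-th
and $q$-th entry of $\theta'$.
\end{enumerate}
There are at most $3h$ rounds. We show by induction on the largest possible
number of remaining rounds that the machine accepts from $(X,Y,\theta)$ if and
only if $\theta$ is the true type of $(X,Y)$. The maps $\mu$, $\pre$ and $\suf$
select positions on the basis of lengths and comparisons only. Hence, if
$\theta'$ is the true type of $L$, then the pair computed in (ii) has the true
type of $(X,Y)$. So if $\theta$ is true, the machine accepts by guessing the
true $\theta'$. Conversely, suppose that it accepts with the guess $\theta'$.
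By induction, $\theta'$ gives the true type to every pair from $L$. Thus
$\theta'$ is the true type of $L$, and the test in (ii) shows that $\theta$ is
true.

For the running time, note that all types fit into the finite control. Each of
$X$ and $Y$ has its own tapes, with $\alpha$ written into $h$ marked cells and
$j$ in unary. Then a step to a child and the test for being initial take
constant time. One point needs care: if (iii) picks two children of the same
variable, this variable must first be copied over the other one. For this the
machine logs the steps applied to $X$ and to $Y$ since the last copy (or the
start), when the two were equal. It copies by undoing one log and replaying the
other, and then clears both logs. Every logged step is undone or replayed at
most once, so all rounds together take time $\mathcal{O}(h)$. So do the
initialization and the final lookups. Hence $\StNterm \in \uNC^1$.

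\medskip\noindent
\emph{Lower bound.} Let $A \in \uNC^1 = \ALOGTIME$. There are a constant $c$
and a predicate $R$, computable in deterministic time $\mathcal{O}(\log n)$,
such that for all $x$ of length $n \ge 2$ and $\ell = 2c\lceil \log_2 n\rceil$,
\[
x \in A \quad \Longleftrightarrow \quad
\exists y_1 \forall y_2 \cdots \exists y_{\ell-1} \forall y_\ell \in \{0,1\}:\
R(x,y_1 \cdots y_\ell).
\]
Indeed, take a machine for $A$ with at most two choices per step. The predicate
$R$ simulates it and resolves the $i$-th step by $y_{2i-1}$ if the state is
existential and by $y_{2i}$ if it is universal.

Fix $x$. For a bit string $y$ with $|y| \le \ell$ let $e_y \in \{0,1\}$ be the
truth value of the above formula when its first $|y|$ quantifiers are removed
and their variables are set to $y$. For $|y| = \ell$ let $t_y = baa$ if $e_y=1$
and $t_y = a$ if $e_y=0$. For $|y|<\ell$ let
\begin{equation} \label{eq-gadget}
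t_y =
\begin{cases}
b\ t_{y0}\ t_{y1} & \text{if the next quantifier is $\forall$,} \\
b\ t_{y0}\ b\ t_{y1}\ t_{y1} & \text{if the next quantifier is $\exists$.}
\end{cases}
\end{equation}
For $m \in \mathbb{N}$ and $e,f \in \{0,1\}$ we read off from \eqref{eq-s} that
\[
s(m+e,\ m+f) = m+1+(e \wedge f), \qquad s(m+e,\ m+f+1) = m+1+(e \vee f).
\]
Since $s(m+f,m+f) = m+f+1$, induction gives $\hs(t_y) = \ell-|y|+e_y$. Thus
$x \in A$ if and only if $\hs(t_\varepsilon) \ge \ell+1$.

To compute $t_\varepsilon$ in $\uTC^0$, we pad each $t_y$ with blanks to a word
$T_y$ of length $8^{\ell-|y|+1}$. For $|y|=\ell$ the blanks are appended. For
$|y|<\ell$ the word $T_y$ has eight blocks of equal length. The first three or
five of them hold the factors in \eqref{eq-gadget}, with $b$ followed by blanks
and with $t_{yi}$ replaced by $T_{yi}$. The other blocks are blank. The word
$T_\varepsilon$ has polynomial length, and its symbol at a given position is
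found in deterministic time $\mathcal{O}(\log n)$. Indeed, the octal digits of
the position select one nested block after the other, until we reach a
$b$-block, a blank block, or some $T_y$ with $|y|=\ell$, where we evaluate
$R(x,y)$. Finally, the $i$-th symbol of $t_\varepsilon$ is the non-blank symbol
of $T_\varepsilon$ that has $i-1$ non-blank symbols before it, and it is found
by counting.
\end{proof}

\section{Strahler number of unranked trees} \label{sec-unranked}

We write an unranked tree as a bracket word
$t = \langle t_1 \cdots t_r \rangle$ with $r \ge 0$. Its Strahler number
$\hs(t)$ is the least $j \in \mathbb{N}$ such that $\hs(t_i) \le j$ for all
$i$, with equality for at most one $i$. This agrees with the definition in
\cite{GanardiL26}.

\begin{theorem} \label{thm-unranked}
Deciding $\hs(t) \ge k$ for a bracket word $t$ and a number $k$ is complete for
$\uNC^1$.
\end{theorem}

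\begin{proof}
For the lower bound, write the trees \eqref{eq-gadget} with brackets. This
gives at most seven factors, and for $|y|=\ell$ at most six symbols, so the
same padding works.

For the upper bound, let $\delta$ contract every \emph{run} (maximal block of
equal letters) of a word to a single letter. We replace $\mu$, $\pre$, $\suf$
by $\mu' = \mu\circ\delta$, $\pre' = \pre\circ\delta$,
$\suf' = \suf\circ\delta$. Write $[v_1,\ldots,v_r]$ for
$v_1\,0\,v_2\,0 \cdots 0\,v_r$, which is $\varepsilon$ for $r=0$, and put
\[
\dw(\langle t_1 \cdots t_r \rangle) = [u_1,\ldots,u_r],
\qquad \text{where } u_i = \dw(t_i)^{\uparrow}.
\]
The word $\dw(t)$ has one letter for every occurrence of $\rangle\langle$ in
$t$, namely the number of brackets that are open between these two symbols,
minus one. So it is again obtained by counting.

We first check Lemma~\ref{lemma-minima}. If $v_1,\ldots,v_r$ have only positive
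letters, then
\[
\mu'([v_1,\ldots,v_r]) = [\,\mu'(v_i) : v_i \ne \varepsilon\,].
\]
Indeed, $\delta$ merges adjacent zeros, after which $\mu$ deletes the zeros at
the two ends and the neighbours of all zeros, and keeps the other zeros.
Assuming the lemma for the $t_i$, we get
\[
(\mu')^j(\dw(t)) = [\,(\mu')^j(u_i) : \hs(t_i) \ge j\,]
\]
by induction on $j$. This word is empty if and only if at most one $i$ has
$\hs(t_i) \ge j$ and none has $\hs(t_i)>j$, that is, if and only if
$j \ge \hs(t)$.

Lemma~\ref{lemma-cut} holds for $\mu'$, $\pre'$, $\suf'$ with windows of three
consecutive runs. A window of $uzv$ whose three runs all meet $u$ (or all meet
$v$) corresponds to a window of $u$ (or of $v$), and the remaining windows
correspond to those of $\suf'(u)\,z\,\pre'(v)$. The bound \eqref{eq-half} and
the identities for $\pre$ and $\suf$ in the proof of Lemma~\ref{lemma-rec} hold
for the new maps too, and hence so does that lemma.

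If $\dw(t)$ is empty, then $\hs(t)=0$. Otherwise we pad $\dw(t)$ to length
$2^h-1$ by repeating its last letter, which does not change its image under
$\delta$. The new maps still depend only on lengths and comparisons, so the
machine from the proof of Theorem~\ref{thm-main} applies.
\end{proof}

\section{Open problems}

\subparagraph{Path width of trees.}
Ganardi and Lohrey \cite{GanardiL26} ask whether the path width of an
undirected tree, which is closely related to its Strahler number, is computable
in logarithmic space. Our machine uses little about $\mu$: the map is local, it
shrinks words by a constant factor, and it only compares letters. We do not
know whether path width can be described by iterating a map of this kind.

\begin{thebibliography}{10}

\bibitem{BIS90}
David A.~Mix Barrington, Neil Immerman, and Howard Straubing.
\newblock On uniformity within $\mathrm{NC}^1$.
\newblock {\em Journal of Computer and System Sciences}, 41:274--306, 1990.

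\bibitem{Bus87}
Samuel~R. Buss.
\newblock The {Boolean} formula value problem is in {ALOGTIME}.
\newblock In {\em Proceedings of STOC 1987}, pages 123--131. ACM Press, 1987.

\bibitem{Ers58}
Andrey~P. Ershov.
\newblock On programming of arithmetic operations.
\newblock {\em Communications of the ACM}, 1(8):3--6, 1958.

\bibitem{EsparzaLS14}
Javier Esparza, Michael Luttenberger, and Maximilian Schlund.
\newblock A brief history of {Strahler} numbers.
\newblock In {\em Proceedings of LATA 2014}, volume 8370 of {\em Lecture Notes
  in Computer Science}, pages 1--13. Springer, 2014.

\bibitem{GanardiL19}
Moses Ganardi and Markus Lohrey.
\newblock A universal tree balancing theorem.
\newblock {\em ACM Transactions on Computation Theory}, 11(1):1:1--1:25, 2019.

\bibitem{GanardiL26}
Moses Ganardi and Markus Lohrey.
\newblock On the complexity of computing {Strahler} numbers.
\newblock In {\em Proceedings of STACS 2026}, LIPIcs, pages 41:1--41:22, 2026.
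\newblock Full version: arXiv:2512.19060.

\bibitem{Ho45}
Robert~E. Horton.
\newblock Erosional development of streams and their drainage basins:
  hydro-physical approach to quantitative morphology.
\newblock {\em Geological Society of America Bulletin}, 56(3):275--370, 1945.

\bibitem{MSU97}
Kurt Mehlhorn, Rajamani Sundar, and Christian Uhrig.
\newblock Maintaining dynamic sequences under equality tests in polylogarithmic
  time.
\newblock {\em Algorithmica}, 17(2):183--198, 1997.

\bibitem{Ruz81}
Walter~L. Ruzzo.
\newblock On uniform circuit complexity.
\newblock {\em Journal of Computer and System Sciences}, 22(3):365--383, 1981.

\bibitem{Stra52}
Arthur~N. Strahler.
\newblock Hypsometric (area-altitude) analysis of erosional topography.
\newblock {\em Geological Society of America Bulletin}, 63(11):1117--1142, 1952.

\bibitem{Vollmer99}
Heribert Vollmer.
\newblock {\em Introduction to Circuit Complexity: A Uniform Approach}.
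\newblock Springer, 1999.

\bibitem{ZK12}
Ilya Zaliapin and Yevgeniy Kovchegov.
\newblock {Tokunaga} and {Horton} self-similarity for level set trees of
  {Markov} chains.
\newblock {\em Chaos, Solitons \& Fractals}, 45(3):358--372, 2012.
\newblock Numbering as in arXiv:1101.2429.

\end{thebibliography}
\end{document}
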